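\documentclass[a4paper,10pt,envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\pA}{\mathtt{A}}
\newcommand{\pB}{\mathtt{B}}
\newcommand{\pC}{\mathtt{C}}
\newcommand{\p}{\mathtt{p}}
\newcommand{\q}{\mathtt{q}}
\newcommand{\tv}{\mathsf{t}}
\newcommand{\End}{\mathsf{end}}
\newcommand{\Ch}{\mathit{Ch}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\defer}{\triangleright}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1}\ \ }

\begin{document}
\title{Tree-Width and Global Types in Communicating Automata:\\
Characterisation and Synthesis beyond Bounded Buffers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
A global type describes a message-passing system by one finite-state protocol.
Classical global types cover only systems that can be scheduled with bounded
buffers. We add a construct that lets a participant defer one of its roles
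until another has finished, and determine exactly which communicating automata
the resulting types describe. A system has a finite global type if and only if
its message sequence charts have a decidable monadic second-order theory, or
equivalently bounded tree-width. An algorithm builds the type whenever it
exists. The key is a structure theorem for FIFO communication: over a fixed set
of participants, a chart of tree-width $k$ has path-width $2^{O(k)}$.
Path-width $2^{\Omega(\sqrt k)}$ occurs with three participants. We also show
that liveness, progress and eventual reception are decidable for all these
systems, without assuming determinism, directed choice or bounded buffers.
\end{abstract}

\section{Introduction}

Multiparty session types \cite{HYC08} specify a distributed protocol as a
single object, the \emph{global type}. Often the participants come first, as
communicating finite state machines (CFSMs) \cite{BZ83}, and the global
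description has to be recovered from them. Deni\'elou and Yoshida \cite{DY13}
studied this \emph{synthesis} problem for deterministic, directed machines
without mixed states. They had two aims: to characterise the systems that
global types describe, and to obtain a class of CFSMs whose safety and liveness
can be established by an algorithm.

The two aims have since been pursued with different tools. Global descriptions
have become more expressive \cite{LTY15,LSWZ23,SD25}, but the protocols in these
works can all be scheduled with bounded buffers. Verification reaches much
further. Monadic second-order (MSO) properties of the message sequence charts
of a system are decidable exactly when the charts have bounded tree-width
\cite{Seese91,MP11,AG14}, and this allows buffers that no scheduler can bound.
That theory describes behaviours by tree automata, whereas a global type is an
automaton on words. This paper answers the question left between the two:
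\emph{does every system with a decidable MSO theory have a finite global type?}

\head{Global types and unbounded buffers}
Suppose that two replicas $\pA$ and $\pB$ synchronise in rounds. In each round,
each of them sends a batch of updates, closes it with $\mathsf{eof}$, and then
reads the batch of the other. Both have the local type
\begin{equation}\label{eq:batch}
\mu\tv.\,!\{\mathsf{upd}.\tv,\ \mathsf{eof}.\,\mu\tv'.\,
?\{\mathsf{upd}.\tv',\ \mathsf{eof}.\tv\}\}.
\end{equation}
The system is safe. However, a whole batch must be buffered before the first
reception, so the system is not existentially bounded. Hence it has no
classical global type \cite{SZ22} or protocol state machine \cite{SD25}, and it
is not $k$-multiparty compatible for any $k$ \cite{LY19}.

It does have a simple global description. Each replica plays two
\emph{roles}, a writer and a reader. Each writer talks to the opposite reader
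as in an ordinary global type. Within a replica, the reader is \emph{deferred}
until the writer has finished. We write $x\defer y$ for the instruction that
defers role $y$ behind role $x$.

\head{Queues and trees}
We prove that this construct suffices for \emph{every} system of bounded
tree-width. The difficulty is that a global type generates charts of bounded
\emph{path}-width, and for general graphs this is a much stronger restriction.
A machine with one stack already has behaviours of bounded tree-width and
unbounded path-width. Queues can simulate a stack, so one might expect the same
of CFSMs. We show that every such simulation makes the tree-width unbounded.
The reason is that a fixed sequence of steps along lifelines and FIFO channels
preserves the order of events. This is incompatible with a branching pattern
that repeats inside itself.

\head{Contributions and outline}
Section~\ref{sec:cfsm} recalls CFSMs and their charts.
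Section~\ref{sec:types} defines global types with deferred roles and translates
between types and layouts of charts. Section~\ref{sec:main} contains the main
results.
\begin{itemize}
\item For message sequence charts, bounded tree-width implies bounded
path-width. The bound is singly exponential, and no polynomial bound holds
(Theorems~\ref{thm:width} and~\ref{thm:lower}).
\item A system has a finite global type exactly when its MSO theory is
decidable, and the type can be synthesised. It can be chosen so that each role
performs its actions in the order in which the type lists them
(Theorems~\ref{thm:syn} and~\ref{thm:char}).
\item Liveness, stability, progress and eventual reception are decidable for
all these systems (Theorem~\ref{thm:live}). These properties quantify over the
possible futures of a configuration, so MSO model checking of charts does not
by itself decide them.
\end{itemize}
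Section~\ref{sec:related} compares the results with earlier work. Proofs that
are only outlined in the text are given in full in the appendices.

\section{Communicating Finite State Machines}\label{sec:cfsm}

Fix $n$ participants $\p,\q,\ldots$ and a finite alphabet of messages. There is
a channel $\p\q$ for each ordered pair of distinct participants. The action
$\p\q!a$ is performed by $\p$, and $\p\q?a$ is performed by $\q$.

\begin{definition}[system]\rm
A \emph{system} $S$ gives each participant a finite transition system with an
initial state, labelled by actions of that participant. A
\emph{configuration} consists of a \emph{control state}, which is a tuple of
local states, and a word for each channel. A transition labelled $\p\q!a$
appends $a$ to channel $\p\q$. A transition labelled $\p\q?a$ requires $a$ at
the head of that channel and removes it. An \emph{execution} is a finite
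sequence of such steps. Unless stated otherwise it starts from the initial
states with empty channels, and it then ends in a \emph{reachable}
configuration.
\end{definition}

A local state is \emph{final} if it has no outgoing transition. It is
\emph{receiving} if it has outgoing transitions and all are receptions. A
configuration is \emph{stable} if its channels are empty, and \emph{final} if
in addition all its local states are final. A channel is \emph{dead} in a
configuration if no execution from there reads it. The \emph{$\beta$-view} of a
configuration consists of its control state and the first $\beta+1$ messages of
each channel (all of them if there are fewer).

\begin{definition}[safety and liveness \cite{DY13,LY19}]\label{def:props}\rm
$S$ is \emph{safe} if it reaches no configuration of the following kinds:
a \emph{deadlock}, which is stable with all local states receiving; an
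\emph{orphan} configuration, which is not stable although all local states are
final; an \emph{unspecified reception}, in which every transition from some
receiving local state finds a different message at the head of its channel.
Moreover, $S$ satisfies
\begin{enumerate}
\item \emph{liveness} if every reachable configuration can reach a final one;
\item \emph{stability} if every reachable configuration can reach a stable one;
\item \emph{eventual reception} if no reachable configuration has a nonempty
dead channel;
\item \emph{progress} if no reachable configuration has a participant in a
receiving state whose incoming channels are all dead.
\end{enumerate}
\end{definition}

\head{Charts}
The \emph{chart} of an execution has one vertex, or \emph{event}, for each
step, labelled by its action. \emph{Lifeline edges} lead from each event to the
next event of the same participant. A \emph{message edge} leads from the $i$th
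send on a channel to the $i$th reception on it. A send with no message edge is
\emph{pending}. Thus a labelled graph is a chart if and only if it is acyclic,
the lifeline edges arrange the events of each participant in a path, and the
message edges match the receptions on each channel, in order and with equal
messages, to an initial part of its sends. Charts have degree at most three.

A \emph{segment} is a nonempty set of consecutive events of one participant. A
\emph{prefix} of a chart is its restriction to a set closed under predecessors.
We write $\Ch(S)$ for the set of charts of executions of $S$. Every topological
order of such a chart gives an execution with the same local runs.

MSO formulas speak about labels and the two kinds of edges, and quantify over
events and sets of events. Being a chart is MSO-definable. So is membership in
$\Ch(S)$, by guessing a transition for each event, and so is ending in a
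configuration with a given $\beta$-view. A class of charts has a
\emph{decidable MSO theory} if one can decide whether a given sentence holds in
some member. See \cite{CE12} for background.

\head{Widths}
Paths, walks, connectivity and widths refer to the underlying undirected graph.
A \emph{tree decomposition} assigns a set of vertices, called a bag, to each
node of a tree. Each edge must lie in some bag, and the bags containing a given
vertex must form a nonempty subtree. The \emph{tree-width} is the least $k$ for
which bags of size $k+1$ suffice. For \emph{path-width} the tree must be a
path. The \emph{cut-width} $\cw$ is the least $w$ such that, in some linear
layout of the vertices, at most $w$ edges join any initial part to the rest.
Tree-width is at most path-width, which is at most cut-width. The first two do
not increase under taking minors. We use the following standard fact.

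\begin{lemma}[crossing]\label{lem:cross}
If each of $h$ disjoint paths in a chart meets each of $h$ disjoint segments,
then the tree-width is at least $h-1$.
\end{lemma}
\begin{proof}
The unions of one path and one segment are connected and pairwise intersect.
By the Helly property of subtrees, some bag meets all of them. A set of fewer
than $h$ vertices misses some path and some segment. \qed
\end{proof}

\section{Global types with deferred roles: semantics and translations}
\label{sec:types}

\head{Syntax}
Fix $m\ge1$ and give each participant $\p$ the \emph{roles}
$\p_0,\ldots,\p_{m-1}$. Let $x,y$ range over roles.
\[
\begin{array}{rcl}
\alpha &::=& x\to y:a\ \mid\ x\rightsquigarrow\q:a\ \mid\ x\defer y\\[1mm]
G &::=& \alpha.G\ \mid\ G+G\ \mid\ \mu\tv.G\ \mid\ \tv\ \mid\ \End
\end{array}
\]
The instruction $x\to y:a$ is a message between roles of different
participants. As in \cite{DY13}, $\rightsquigarrow$ denotes a message to
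another participant that has been sent and not received. In $x\defer y$ the
roles are distinct and belong to the same participant.

An \emph{$m$-script} is a finite word of instructions. The scripts of a closed
type $G$ are the words that lead from $G$ to $\End$ by resolving sums and
unfolding recursion. Since types are right-linear grammars, their sets of
scripts are exactly the regular languages, effectively.

\begin{definition}[semantics]\label{def:sem}\rm
A script builds one \emph{line} for each participant. A line is a word made of
events and of one marker for each role of that participant. Initially the line
of $\p$ is $\p_0\cdots\p_{m-1}$. Let $x$ be a role of $\p$.
\begin{enumerate}
\item If $y$ is a role of $\q$, then $x\to y:a$ inserts an event $\p\q!a$ just
before the marker $x$ and an event $\p\q?a$ just before the marker $y$. It joins
them by a message edge.
\item $x\rightsquigarrow\q:a$ inserts an event $\p\q!a$ just before the marker
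$x$.
\item $x\defer y$ removes the marker $y$ and reinserts it just after $x$.
\end{enumerate}
At the end the markers are erased and the lines become lifelines. The result is
the \emph{graph} of the script. The script is \emph{in-order} if the events of
each role occur on the lifeline in the order of their creation.
\end{definition}

We call $G$ \emph{well-formed} if the graphs of all its scripts are charts, and
write $\Ch(G)$ for their set. We write $S\approx G$ if $\Ch(S)$ is the set of
prefixes of members of $\Ch(G)$. This is trace equivalence, when the traces of
$G$ are taken to be the topological orders of these prefixes. We say that $S$
\emph{has a global type} if $S\approx G$ for some well-formed $G$.

We call $G$ in-order if all its scripts are. In that case, erasing the
instructions $\defer$ leaves an ordinary global type among the roles, with
unrestricted choice. Each role performs its usual projection of a script, and
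the erased instructions say only how a participant interleaves its roles. For
$m=1$ nothing can be deferred.

\begin{example}[batch exchange]\rm
Abbreviate $\mu\tv'.(x\to y:\mathsf{upd}.\tv'+x\to y:\mathsf{eof}.G)$ by
$x\Rightarrow y.\,G$, with $\tv'$ fresh. The system (\ref{eq:batch}) has the
in-order type
\[
\mu\tv.\ \pA_0\defer\pA_1.\ \pB_0\defer\pB_1.\
\pA_0\Rightarrow\pB_1.\ \pB_0\Rightarrow\pA_1.\
\pA_1\defer\pA_0.\ \pB_1\defer\pB_0.\ (\tv+\End).
\]
After the two batches, the line of $\pA$ is $u\,\pA_0\,v\,\pA_1$, where $u$
lists its sends and $v$ its receptions. The instruction $\pA_1\defer\pA_0$ then
moves the writer past $v$, ready for the next round.
\end{example}

\head{Scripts and logic}
The first translation is the usual one from graphs built by words to word
automata.

\begin{proposition}[regularity]\label{pro:reg}
For each $m$ and each MSO sentence $\psi$, the $m$-scripts whose graph satisfies
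$\psi$ form an effectively regular language. So do the in-order $m$-scripts. In
particular, well-formedness is decidable.
\end{proposition}

\head{Scripts and layouts}
A \emph{communication} of a chart is a pending send or a pair of events joined
by a message edge. A \emph{listing} of a set $X$ of communications is a linear
order on $X$, which need not respect causality. Its \emph{width} is the largest
number of lifeline edges between an initial part and the rest of $X$. A listing
of a chart is a listing of all its communications.

\begin{proposition}[translations]\label{pro:trans}
\begin{enumerate}
\item The graph of an $m$-script has cut-width at most $2mn+3$.
\item A chart of cut-width $w$ has a listing of width at most $2w$.
\item Take a listing of a chart of width at most $w$, and colour the events with
$d$ colours. The chart is the graph of a $(w+d+2)$-script that creates the
communications in the listed order, and in which two events of a participant
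have the same role only if they have the same colour.
\end{enumerate}
\end{proposition}
Both propositions are proved in Appendix~\ref{app:types}.

\section{Completeness and synthesis}\label{sec:main}

\head{From tree-width to path-width}
By Proposition~\ref{pro:trans}, a bounded number of roles generates a class of
charts exactly when its cut-width is bounded. The central result is that
bounded tree-width is enough.

\begin{theorem}[width theorem]\label{thm:width}
A chart with $n$ participants and tree-width at most $k$ has cut-width, and
hence path-width, at most $2^{O(n^2(k+n))}$.
\end{theorem}
\begin{proof}[outline]
A \emph{piece} is a connected set of events left by $O(k)$ edges. If the
cut-width is large, there is a deep binary hierarchy of pieces in which each
piece can be entered without crossing its sibling. A piece has only boundedly
many segments, and FIFO order limits the ways in which they can be linked. So
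some piece contains three disjoint pieces with the same links as itself.

We substitute this piece into itself repeatedly. The entry points of the copies
are events $u_\sigma$, indexed by words $\sigma$ over $\{1,2,3\}$. The walk from
$u_\sigma$ to $u_{\sigma i}$ follows the same sequence of edge labels for every
$\sigma$, so the map $u_\sigma\mapsto u_{\sigma i}$ preserves order. Two of
$u_1,u_2,u_3$ lie on the same side of $u_\epsilon$, say $u_\epsilon<u_1$ and
$u_\epsilon<u_2$. It follows that
\[
u_1<u_{21}<u_{121}<u_{2121}<\cdots.
\]
This chain alternates between two disjoint copies, each of which has boundedly
many segments. That is a contradiction. See Appendix~\ref{app:width}. \qed
\end{proof}

\begin{theorem}[lower bound]\label{thm:lower}
For each $d\ge1$ there is a safe and live system of three machines, each a
single path, whose charts have tree-width $O(d^2)$ and one of whose charts has
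path-width at least $2^{d-1}$. Every global type for it needs $\Omega(2^d)$
roles.
\end{theorem}
The construction writes a binary tree with $2^d$ levels along a lifeline in van
Emde Boas order. See Appendix~\ref{app:lower}.

\head{Synthesis}
A layout of small cut-width may run backwards along a lifeline. The next lemma
removes this defect, again by using FIFO order. A set of communications is
\emph{$c$-good} if it has a listing of width at most $c$ and a colouring of its
events with at most $c$ colours, such that events with the same colour and
participant are listed in lifeline order.

\begin{lemma}[reordering]\label{lem:order}
There is a computable function $c(n,w)$ such that, if a chart has a listing of
width at most $w$, then its set of communications is $c(n,w)$-good.
\end{lemma}
The proof is in Appendix~\ref{app:order}.

\begin{theorem}[synthesis]\label{thm:syn}
\begin{enumerate}
\item Given $k$ and an MSO sentence defining a class $\CC$ of charts of
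tree-width at most $k$, one can compute a well-formed $G$ with $\Ch(G)=\CC$ and
$2^{O(n^2(k+n))}$ roles. One can also compute an in-order such $G$, with a number
of roles depending only on $n$ and $k$.
\item Given any system $S$ and any $k$, one can decide whether all charts of $S$
have tree-width at most $k$. If so, one can compute types as in (1) with
$S\approx G$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Theorem~\ref{thm:width} and Proposition~\ref{pro:trans} with one colour,
every chart of tree-width at most $k$ is the graph of an $m_k$-script, for a
computable $m_k=2^{O(n^2(k+n))}$. By Proposition~\ref{pro:reg}, the
$m_k$-scripts with graph in $\CC$ form an effectively regular language. Let $G$
be a type with these scripts. For the second claim, apply Lemma~\ref{lem:order}
before Proposition~\ref{pro:trans}(3). This gives every chart of $\CC$ an
in-order script with boundedly many roles, and we keep only the in-order
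scripts.

(2) Having tree-width at most $k$ is effectively MSO-definable, because the
size of its forbidden minors has a computable bound \cite{Lag98}. As in
\cite{BDF21}, consider a shortest execution whose chart has tree-width above
$k$. Deleting its last event leaves tree-width at most $k$, so that chart has
tree-width $k+1$. It therefore suffices to test whether some $m_{k+1}$-script
has a graph in $\Ch(S)$ of tree-width above $k$. Proposition~\ref{pro:reg}
decides this. If there is none, apply (1) to $\Ch(S)$. \qed
\end{proof}

\begin{theorem}[soundness and completeness]\label{thm:char}
For every system $S$ the following are equivalent.
\begin{enumerate}
\item $S$ has a global type.
\item $S$ has an in-order global type.
\item $\Ch(S)$ has bounded path-width.
\item $\Ch(S)$ has bounded tree-width.
\item $\Ch(S)$ has a decidable MSO theory.
\end{enumerate}
The same holds for every MSO-definable class $\CC$ of charts, with
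$\Ch(G)=\CC$ in (1) and (2).
\end{theorem}
\begin{proof}
(2)$\Rightarrow$(1) and (3)$\Rightarrow$(4) are immediate.
(1)$\Rightarrow$(3) follows from Proposition~\ref{pro:trans}(1), since prefixes
are subgraphs. (4)$\Rightarrow$(2) is Theorem~\ref{thm:syn}(1).

The equivalence of (4) and (5) is known. Here (4)$\Rightarrow$(5) also follows
from Theorem~\ref{thm:syn}(1) and Proposition~\ref{pro:reg}. Conversely, a class
of graphs has bounded tree-width if its MSO theory with quantification over edge
sets is decidable \cite{Seese91}. An edge of a chart is determined by its source
and its kind, so edge sets can be coded by pairs of event sets. \qed
\end{proof}

Running Theorem~\ref{thm:syn}(2) for $k=0,1,\ldots$ thus produces a global type
for every system that has one.

\begin{remark}
No algorithm can also reject all other systems, by the usual simulation
\cite{BZ83}. Let $\pA$ send successive configurations of a Turing machine to
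$\pB$, which echoes every letter. In each round, $\pA$ answers each letter it
receives with one letter of the next configuration, shifted by one cell, and
lengthens the tape at the end marker. If the machine halts, there are finitely
many charts. Otherwise, following $h$ letters through $h$ late rounds gives the
situation of Lemma~\ref{lem:cross}, for every $h$.
\end{remark}

Tree automata give a polynomial-time algorithm for reachability within a fixed
class of bounded tree-width \cite{MP11,AGK14}. Global types improve this.

\begin{corollary}\label{cor:nl}
Fix the participants and an MSO-definable class $\CC$ of charts of bounded
tree-width over a one-letter alphabet, for example all charts of tree-width at
most $k$. The following problem is in nondeterministic logarithmic space: given
$S$ and a control state, is that state reached by an execution whose chart, with
message contents erased, lies in $\CC$?
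\end{corollary}
\begin{proof}
Fix $G$ with $\Ch(G)=\CC$. Guess a script of $G$ one instruction at a time,
together with a message for each communication and a transition for each event.
The markers divide each line into $m+1$ factors. Store only the local states at
the two ends of each factor. An empty factor starts with the same guessed state
at both ends, and a new event extends one factor. Removing a marker joins two
factors, whose adjoining states must agree. At the end remove all markers and
check the first and last state of each line. Only $2n(m+1)$ local states are
stored. \qed
\end{proof}

\head{Safety and liveness}
The safety proof of \cite{DY13} rests on the possibility of returning to empty
buffers. A weaker form of this property holds for every system with a global
type, even an unsafe one. Call a configuration \emph{$\beta$-small} if each of
its channels is dead or holds at most $\beta$ messages.

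\begin{lemma}[return to small buffers]\label{lem:return}
Given $S$ and a bound $k$ on the tree-width of its charts, one can compute
$\beta$ such that every reachable configuration can reach a $\beta$-small one.
\end{lemma}
\begin{proof}[outline]
Continue the execution so that all channels that are not dead are read many
times over. By Lemma~\ref{lem:cross} and Menger's theorem, a few edges separate
the original execution from the sends still pending on those channels. Replace
everything beyond this cut by an MSO-equivalent graph of bounded size. See
Appendix~\ref{app:return}. \qed
\end{proof}

\begin{theorem}[safety and liveness]\label{thm:live}
There is an algorithm which, given a system that has a global type, decides
safety, liveness, stability, eventual reception and progress. Neither the type
nor a width bound needs to be supplied.
\end{theorem}
\begin{proof}
Find $k$ and $G$ with $\Ch(G)=\Ch(S)$ by Theorem~\ref{thm:syn}. By
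Proposition~\ref{pro:reg} we can compute the $\beta$-views of reachable
configurations, for any $\beta$. The $0$-views determine safety.

Fix one of the other four properties. Call a configuration \emph{bad} if it
violates the condition that Definition~\ref{def:props} imposes on reachable
configurations. In each case, successors of bad configurations are bad.

We first decide whether a given reachable $s$ is bad. Let $S_s$ be the system in
which each participant first sends the contents of its outgoing channels in $s$,
and then continues from its state in $s$. These initial sends can always be
completed and moved to the front of an execution. Deleting them from a chart of
$S_s$ leaves a subgraph of a chart of $S$. Hence $\Ch(S_s)$ has bounded
tree-width, and we can compute the $0$-views reachable from $s$. They show
whether a final or stable configuration is reachable, and which channels are
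dead.

Take $\beta$ from Lemma~\ref{lem:return}. For each reachable $\beta$-view, find
one reachable configuration with that view by enumerating executions, and test
whether it is bad. If one is bad, the property fails.

Conversely, if the property fails, Lemma~\ref{lem:return} gives a reachable,
bad, $\beta$-small configuration $s'$. Let $s$ be the tested configuration with
the same view. The two differ only on channels that are dead in $s'$, and these
channels are nonempty with the same head in both. A first reception from such a
channel in an execution from $s$ would also be possible from $s'$. So there is
none, and $s$ and $s'$ have the same executions. These lead to the same control
states and the same sets of empty channels. Thus $s$ is bad. \qed
\end{proof}

\begin{remark}
The proof needs badness to persist. For systems with a global type, it is
undecidable whether every reachable configuration \emph{with a given control
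state} can reach a final one. Let $\pA$ and $\pC$ each send an arbitrary word
and an end marker to $\pB$. Let $\pB$ run a nondeterministic two-tape automaton
on these words, reaching a final state only on acceptance. The cut-width is
bounded: follow the lifeline of $\pB$, then list the pending sends. At the
control state where the senders have finished and $\pB$ has not started, the
question is universality of the automaton, which is undecidable \cite{FR68}.
\end{remark}

\section{Conclusion and related work}\label{sec:related}

For FIFO systems, having a finite global type with deferred roles is equivalent
to having a decidable MSO theory. All the safety and liveness properties of
Definition~\ref{def:props} are decidable throughout this class. Two limits
should be stated. First, our types have unrestricted choice and also describe
incorrect systems. Correctness is decided by Theorem~\ref{thm:live} and does not
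follow from well-formedness. We give no projection for arbitrary types, since
implementability is undecidable even without deferral \cite{SD25}. Second, for
fixed participants we leave a gap between $2^{\Omega(\sqrt k)}$ and $2^{O(k)}$.

The characterisation problem comes from \cite{DY13}. Lange, Tuosto and Yoshida
\cite{LTY15} synthesise graphical choreographies, and Lange and Yoshida
\cite{LY19} extend compatibility to $k$-bounded executions. Pischke and Yoshida
\cite{PY26} infer a global type for every safe and live typing context under
synchronous communication. For existentially bounded charts, finite global
descriptions are provided by the Kleene theorem of Genest, Kuske and Muscholl
\cite{GKM06}. Theorem~\ref{thm:char} extends the direction from logic and
automata to global descriptions to all classes of bounded tree-width. Deconfined
global types \cite{DGD23} treat asynchrony differently: they separate sends from
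receptions and keep queues in their semantics.

Tree-width was applied to queues and stacks by Madhusudan and Parlato
\cite{MP11}, and developed as split-width in \cite{AGK14,AG14}. It underlies the
uniform treatment of synchronisability in \cite{BDF21,DFLL23}. The equivalence
of (4) and (5) in Theorem~\ref{thm:char}, and the decidability of safety at
bounded tree-width, belong to this line of work. Mailbox and causally ordered
charts are MSO-definable \cite{DFLL23}, so Theorem~\ref{thm:char} also applies
under those semantics. To our knowledge, the width theorem, its lower bound and
the decidability of the four branching properties at bounded tree-width are new.

Several tools are borrowed. The hierarchy of pieces in Appendix~\ref{app:width},
and the extraction of a binary tree from it, adapt the argument of Groenland,
Joret, Nadara and Walczak \cite{GJNW} that large path-width forces large
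tree-width or a large binary tree. We also need each piece to have a small
boundary. Coding path decompositions by words is standard \cite{CE12}, and our
markers resemble the registers of copyless string transducers \cite{AC10}. The
proof of Lemma~\ref{lem:order} factorises a listing in the manner of Simon
\cite{Simon90}. The replacement step in Lemma~\ref{lem:return} is that of graph
reduction \cite{ACPS93}. The van Emde Boas order comes from cache-oblivious
search trees \cite{Prokop99}.

\appendix

\section{Appendix for Section \ref{sec:types}}\label{app:types}

\subsection{Proof of Proposition \ref{pro:reg}}

For a script of length $N$, form an ordered forest. Its nodes are the events and
the pairs $(i,x)$, where $0\le i\le N$ and $x$ is a role. The roots for $\p$ are
$(0,\p_0),\ldots,(0,\p_{m-1})$. The children of $(i-1,x)$ are, in order:
\begin{itemize}
\item the event that instruction $i$ creates at $x$, if there is one;
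\item $(i,x)$, unless instruction $i$ moves $x$;
\item $(i,y)$, if instruction $i$ is $x\defer y$.
\end{itemize}
By induction on $N$, the lifeline of $\p$ is the left-to-right sequence of events
below its roots. The forest has boundedly many nodes for each position of the
script, and its edges are determined by single instructions. So its
left-to-right order is MSO-definable in the script. The message edges, the role
of each event and the order of creation are definable too.

Thus the graph is obtained from the script by an MSO transduction. By backwards
translation \cite{CE12}, both $\psi$ and the in-order property become MSO
properties of words. These define effectively regular languages by the
B\"uchi--Elgot--Trakhtenbrot theorem. \qed

\subsection{Proof of Proposition \ref{pro:trans}}

(1) Lay out the events in order of creation, and consider the moment between two
instructions. No message edge crosses this cut. Every later insertion is made
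next to a marker. So all later events fall into the places now occupied by
maximal runs of markers. There are at most $mn$ such places, and each accounts
for at most two crossing edges. A cut between the two events of one instruction
adds at most three edges.

(2) List the communications by their first event in a layout of cut-width $w$.
An initial part of the listing consists of an initial part $X$ of the layout and
the message partners of its events. If $j$ message edges leave $X$, then at most
$w-j$ lifeline edges do. Adding the $j$ partners gives at most $w-j+2j\le2w$.

(3) At any stage of the listing, call a maximal segment of events not yet
created a \emph{gap}. Each lifeline has at most $w+1$ gaps. Give each participant
one role for each colour, and $w+2$ further roles called \emph{keepers}. We
maintain that the created events are in their correct order, and that each gap
is assigned its own keeper, whose marker stands in the place of that gap.
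Initially any keeper will do.

To create an event $v$, let $x$ be the keeper of its gap, $z$ the role of its
colour and $y$ an unassigned keeper. Perform $x\defer z$ and then $z\defer y$.
Do this for each event of the communication, and then issue the communication
at the roles $z$. The line now contains $x\,v\,z\,y$. Assign $x$ to the part of
the old gap before $v$, and $y$ to the part after $v$. Leave either unassigned
if its part is empty. This restores the invariant. \qed

\section{Appendix for Section \ref{sec:main}}

For a set $X$ of vertices, $\partial X$ is the set of edges with exactly one end
in $X$. We identify $X$ with the subgraph it induces.

\subsection{Proof of Theorem \ref{thm:width}}\label{app:width}

\head{Monotone graphs and patterns}
A \emph{monotone graph} is a finite linearly ordered set with strictly
increasing partial maps $f_1,\ldots,f_c$ on it. That is, $u<v$ implies
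$f_i(u)<f_i(v)$ when both are defined. It has an edge labelled $i$ from $v$ to
$f_i(v)$. Edges with one label are ordered in the same way by their sources and
by their targets. A chart becomes a monotone graph with $c\le n^2$ when its
lifelines are placed one after another. One map gives the lifeline edges, and
there is one map for each channel.

The \emph{shape} of a walk is its sequence of edge labels and directions. A shape
determines a composition of maps $f_i$ and $f_i^{-1}$, which is again strictly
increasing.

A \emph{pointed set} is a set $X$ with a distinguished edge in $\partial X$. The
end of this edge in $X$ is its \emph{entry}. Let $I_1<\cdots<I_r$ be the maximal
intervals contained in $X$. Give a vertex the index $a$ if it lies in $I_a$, and
the index $\bot$ if it lies outside $X$. For each label, list in increasing order
the edges with an end in $X$, and replace each by the indices of its source and
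target. Then contract each maximal run of equal pairs not containing $\bot$ to a
single pair. Call the edges of such a run a \emph{bundle}. The \emph{pattern} of
$X$ consists of $r$, these lists, and the position of the distinguished edge.

A bundle is consecutive among all edges with its label. Indeed, an edge between
two of its members has its source and target in the same intervals as they do.

\begin{lemma}[substitution]\label{lem:subst}
Let $X$ and $X'$ be pointed sets with the same pattern in monotone graphs $H$ and
$H'$. In $H$, replace each interval of $X$ by a copy of the corresponding
interval of $X'$. Keep the edges outside $X$ and those inside $X'$. Reattach each
edge of $\partial X$ to the inner end of the corresponding edge of $\partial X'$.
The result is a monotone graph. Every pointed set that contains $X$, or is
disjoint from $X$, keeps its pattern under this replacement.
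\end{lemma}
\begin{proof}
Fix a label. Give each edge of the result a \emph{model} in $H$. An outside or
reattached edge is its own model. All edges in a bundle of $X'$ have as model one
chosen edge of the corresponding bundle of $X$. Order the edges by their models,
breaking ties by the order in $H'$. Since the patterns agree, this order
coincides with that of $H'$ on the edges with an end in $X'$.

Call each interval of $X$ or $X'$, and each single outside vertex, a \emph{cell},
identifying corresponding intervals. An edge and its model have their sources in
the same cell. Let $e$ precede $e'$. If their sources are in different cells,
then their models are distinct. The sources of the models are in increasing
order, hence so are these cells. If the sources are in the same cell, that cell
is an interval of $X'$, because an outside vertex is the source of at most one
edge with this label. The sources are then in increasing order because $H'$ is
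monotone. The same argument applies to targets. So the result is monotone.

A set disjoint from $X$ keeps its intervals and its ordered lists of incident
edges. In a set containing $X$, each interval of $X$ lies within one interval of
that set and is replaced by a nonempty interval. Each bundle of $X$ is replaced
by a nonempty consecutive run with the same indices. Neither change affects the
pattern. \qed
\end{proof}

A \emph{fork} consists of a pointed set $X$, three disjoint pointed subsets
$X_1,X_2,X_3$, and for each $i$ a walk $W_i$ from the entry of $X$ to the entry
of $X_i$. The last edge of $W_i$ must be the distinguished edge of $X_i$. All
vertices of $W_i$ except the last must lie in
$C=X\setminus(X_1\cup X_2\cup X_3)$.

\begin{lemma}[no self-similar fork]\label{lem:fork}
In a monotone graph, the four sets of a fork cannot all have the same pattern.
\end{lemma}
\begin{proof}
Suppose that they do, in a graph $H$, and let $r$ be their number of intervals.
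Put $H^0=H$ and $X^0=X$. Obtain $H^{N+1}$ from $H$ by substituting a copy of
$X^N\subseteq H^N$ for each of $X_1,X_2,X_3$ in turn. Let $X^{N+1}$ consist of $C$
and the three copies. By Lemma~\ref{lem:subst} and induction, $H^N$ is monotone
and $X^N$ has the pattern of $X$. Its entry is the entry $u\in C$ of $X$.

Define vertices $u_\sigma\in X^N$ for words $\sigma$ over $\{1,2,3\}$ of length at
most $N$. Let $u_\epsilon=u$, and let $u_{i\sigma}$ be the vertex $u_\sigma$ of
the $i$th copy of $X^{N-1}$. For $|\sigma|<N$ there is a walk in $X^N$ from
$u_\sigma$ to $u_{\sigma i}$ with the shape of $W_i$. For $\sigma=\epsilon$ it is
$W_i$ with its last edge reattached. For other $\sigma$ it exists inside a copy,
by induction. Hence there are strictly increasing partial maps $g_i$ on $H^N$
with
\[
g_i(u_\sigma)=u_{\sigma i}\qquad(|\sigma|<N).
\]

Take $N=2r+1$. The vertices $u_1,u_2,u_3$ differ from $u_\epsilon$, so two of them
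lie on the same side of it. After renaming, and reversing the order if
necessary, $u_\epsilon<u_1$ and $u_\epsilon<u_2$. Apply to these inequalities the
maps $g_i$ for the successive letters of $\sigma$. This gives
\[
u_\sigma<u_{1\sigma}\quad\text{and}\quad u_\sigma<u_{2\sigma}
\qquad(|\sigma|<N).
\]
Therefore $u_1<u_{21}<u_{121}<\cdots$, with $2r+1$ terms. These lie alternately
in the first and the second copy of $X^{N-1}$. So the first copy has at least
$r+1$ maximal intervals. But it was inserted as $r$ intervals. \qed
\end{proof}

\head{Pieces}
Now fix a chart of tree-width at most $k$. Put $t=k+1$ and $b=36t$. A
\emph{piece} is a nonempty connected set $X$ with $|\partial X|\le b$.

\begin{lemma}[splitting]\label{lem:split}
Every nonempty set $Z$ with $|\partial Z|\le3b$ has a nonempty subset $R$ of size
at most $6t$ such that all components of $Z\setminus R$ are pieces. If these have
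cut-width at most $w$, then $\cw(Z)\le w+b/2$.
\end{lemma}
\begin{proof}
Weight each vertex of $Z$ by its number of edges in $\partial Z$. Root a tree
decomposition of $Z$ with bags of size at most $t$. Repeat the following while
the remaining vertices weigh more than $b/2$. Choose a lowest node such that the
remaining vertices in its bag and the bags below it weigh more than $b/2$. Add
its bag to $R$, and discard those vertices. There are at most five rounds.
Finally add any one vertex of $Z$ to $R$.

Let $D$ be a component of $Z\setminus R$. If no vertex of $D$ is discarded, then
$D$ weighs at most $b/2$. Otherwise consider the first round that discards one.
Since $D$ is connected and avoids the chosen bag, it lies in the bags of the
subtree at one child. By the choice of a lowest node, it again weighs at most
$b/2$. At most $3|R|\le b/2$ edges meet $R$, so $|\partial D|\le b$.

For the last claim, lay out the components one after another, followed by $R$.
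The edges meeting $R$ add at most $b/2$ to any cut. \qed
\end{proof}

Every piece is a \emph{$0$-piece}. A piece $X$ is a \emph{$(j+1)$-piece} if it
contains three disjoint $j$-pieces, any two of which are joined by a path in $X$
that avoids the third. Apart from the bound on boundaries, this is the hierarchy
of \cite{GJNW}.

\begin{lemma}[layout]\label{lem:layout}
A piece that is not a $j$-piece has cut-width at most $3bj$.
\end{lemma}
\begin{proof}
The case $j=0$ is vacuous. Assume the claim for $j$, and let $X$ be a piece that
is not a $(j+1)$-piece. If $X$ contains no $j$-piece, the induction hypothesis
applies to $X$. Otherwise take a maximal family $Y_1,\ldots,Y_l$ of disjoint,
inclusion-minimal $j$-pieces in $X$. Call the components of
$X\setminus\bigcup_iY_i$ \emph{remainders}. No remainder contains a $j$-piece.

Form a graph $\Gamma$ on the $Y_i$. Two are adjacent if they are joined by a path
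in $X$ with no inner vertex in $\bigcup_iY_i$. This graph is connected. If it had
a cycle, take three vertices on the cycle. If it had a vertex of degree at least
three, take three of its neighbours. In either case, any two of the chosen sets
are joined in $X$ avoiding the third, which is excluded. So $\Gamma$ is a path,
say $Y_1,\ldots,Y_l$ in this order.

The sets $Y_i$ adjacent to a remainder $Z$ form a nonempty clique of $\Gamma$.
There are thus at most two, and they are consecutive. Every edge of $\partial Z$
leaves $X$ or enters one of them, so $|\partial Z|\le3b$. Apply
Lemma~\ref{lem:split} to each remainder and to each $Y_i$. None of the resulting
pieces is a $j$-piece; for $Y_i$ this follows from minimality. So each remainder
and each $Y_i$ has cut-width at most $3bj+b/2$.

Let block $i$ consist of $Y_i$ followed by the remainders whose first neighbour
is $Y_i$. Lay out the blocks in order, using an optimal layout for each part. A
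cut inside block $i$, or at its end, splits at most one part. Every other edge of
$X$ that crosses it belongs to $\partial Y_i\cup\partial Y_{i+1}$. Hence
$\cw(X)\le3bj+b/2+2b\le3b(j+1)$. \qed
\end{proof}

\head{Counting patterns}
A piece has $r\le b+n$ maximal intervals, since each begins at the start of a
lifeline or just after a boundary edge. In each list of its pattern, the source
indices other than $\bot$ are nondecreasing, and so are the target indices. Two
successive bundles differ in an index or are separated by a boundary edge. So a
list has $O(b+n)$ entries. Writing the increments in unary encodes it in $O(b+n)$
bits. The number of patterns of pointed pieces is therefore at most a computable
$\tau=2^{O(n^2(k+n))}$.

\head{Finding a fork}
We claim that there is no $(2\tau+1)$-piece. Each component of the chart is a
piece, so Lemma~\ref{lem:layout} then bounds the cut-width by $3b(2\tau+1)$, as
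required.

Let $X$ be a $(j+1)$-piece, witnessed by $Y_0,Y_1,Y_2$, and let $u\in X$. Take a
shortest path in $X$ from $u$ to $Y_0\cup Y_1\cup Y_2$, possibly of length zero.
Say it ends in $Y_2$. For $i=0,1$, continue inside $Y_2$ and then along a path to
$Y_i$ that avoids $Y_{1-i}$. Stop at the first vertex of $Y_i$, and point $Y_i$ by
the last edge used. We obtain two disjoint pointed $j$-pieces, with walks from $u$
to their entries. Apart from their last vertices, both walks lie in
$X\setminus(Y_0\cup Y_1)$.

Suppose that a $(2\tau+1)$-piece exists. One application of this construction
gives a pointed $2\tau$-piece. Repeating it, always with $u$ the entry, gives a
complete binary tree of pointed pieces of height $2\tau$. Colour the nodes by
their patterns.

Some node has three pairwise incomparable descendants of its own colour. This
follows by induction on $\tau$. Either the colour of the root occurs in all four
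subtrees rooted at depth two, or one of these subtrees has height $2(\tau-1)$ and
at most $\tau-1$ colours.

Let $X$ be such a node and $X_1,X_2,X_3$ the descendants. Concatenate the walks
along the branch from $X$ to $X_i$. Each vertex of the resulting walk, except the
last, lies in some proper ancestor $Y$ of $X_i$ on that branch and outside both
children of $Y$. Each of $X_1,X_2,X_3$ is either contained in a child of $Y$ or
disjoint from $Y$. So that vertex lies in $X\setminus(X_1\cup X_2\cup X_3)$. We
have a fork whose four sets have the same pattern, contrary to
Lemma~\ref{lem:fork}. \qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}

Let $T_d$ be the complete binary tree with $2^d$ levels. For $d\ge1$ it consists
of a top copy of $T_{d-1}$ and bottom copies of $T_{d-1}$. Order its nodes
recursively: first the top copy, then the bottom copies from left to right. The
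edges between the top and the bottom copies have \emph{stage} $d$, and the other
edges keep their stage in their copy. Divide the edges into $2d$ classes,
according to their stage and to whether they lead to a left or a right child.
The following hold by induction on $d$.
\begin{enumerate}
\item Parents precede their children, and each level is ordered from left to
right.
\item Each class, as a map from parents to children, is strictly increasing. For
stage $d$ this follows from (1). For earlier stages it holds because the copies
are disjoint intervals.
\item The subtree at any node is a union of at most $d+1$ intervals. Indeed, the
bottom copies below a node of the top copy are consecutive.
\end{enumerate}

Order the pairs $(i,\sigma)$, with $1\le i\le2d$ and $\sigma\in T_d$,
lexicographically. Put $g_\pB(i,\sigma)=(i+1,\sigma)$ for $i<2d$. Put
$g_\pC(i,\sigma)=(i,\sigma')$ if an edge of class $i$ leads from $\sigma$ to
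$\sigma'$. Both maps are strictly increasing and send each pair to a later one.

Participant $\pA$ visits the pairs in order. At a pair $v$, it first receives from
each $\q\in\{\pB,\pC\}$ such that $v$ is in the range of $g_\q$. It then sends to
each $\q$ such that $v$ is in the domain of $g_\q$. Participants $\pB$ and $\pC$
return each message at once. This describes an execution. By monotonicity, the
echo of the message sent to $\q$ at $v$ is received at $g_\q(v)$. Let $H$ be its
chart.

Let $V_\sigma$ consist of the events of $\pA$ at the pairs $(i,\sigma)$, together
with the events that echo the messages sent there. These sets partition $H$. Each
is connected and has at most $16d$ events, and the sets of a parent and a child
are adjacent. So $T_d$ is a minor of $H$. A complete binary tree of height $h$ has
path-width $\lceil h/2\rceil$ (see \cite{GJNW}). Hence $H$ has path-width at least
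$2^{d-1}$.

Let $U_\sigma$ be the union of the sets $V_{\sigma'}$ over the subtree at
$\sigma$. By (3), it has at most $2d(d+1)$ segments on each lifeline. At most one
message edge lies in $\partial U_\sigma$. Thus $|\partial U_\sigma|=O(d^2)$. Give
$\sigma$ the bag consisting of $V_\sigma$ and the ends of all edges in
$\partial U_{\sigma'}$, where $\sigma'$ is $\sigma$ or a child of $\sigma$. An
edge between distinct sets $V_\sigma$ and $V_{\sigma''}$ puts its ends into
exactly the bags on the path from $\sigma$ to $\sigma''$. So this is a tree
decomposition of width $O(d^2)$.

Take the three lifelines of $H$ as machines. Their charts are the prefixes of $H$,
so the system is safe and live. By Proposition~\ref{pro:trans}(1), any global type
for it satisfies $6m+3\ge2^{d-1}$. \qed

\subsection{Proof of Lemma \ref{lem:order}}\label{app:order}

Subsets of a $c$-good set are $c$-good. If two disjoint $c$-good sets are joined
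by at most $e$ lifeline edges, their union is $(2c+e)$-good: concatenate the
listings and use separate colours. We call this the \emph{union rule}.

Fix a listing of width at most $w$. A \emph{period} is a nonempty set $T$ of
consecutive communications in it. We identify $T$ with its set of events. At most
$2w$ lifeline edges leave $T$. The \emph{gaps} of $T$ are the maximal segments of
events not listed before $T$. There are at most $M=w+n$ of them. Let $\lambda(T)$
be the number of gaps of $T$ that are not contained in $T$.

We find, by downward induction on $l$, computable constants $c_l\ge1$ such that
every period with $\lambda(T)\ge l$ is $c_l$-good. The case $l=M+1$ is vacuous,
and the case $l=0$ proves the lemma.

\head{Factorising a period}
Let $\lambda(T)=l$. Choose events $z_1,\ldots,z_l$ that are listed after $T$ and
lie in distinct gaps of $T$. They lie in distinct gaps of every period
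$T'\subseteq T$, so $\lambda(T')\ge l$.

Cut $T$ into $T_1,\ldots,T_N,R$ by repeatedly removing the shortest initial period
with $\lambda=l$. The rest $R$ is empty or has $\lambda>l$. The same holds for
each $T_i$ without its last communication. So all these sets are $c'$-good, where
$c'=2c_{l+1}+4$.

Let $J^i_j$ be the gap of $T_i$ that contains $z_j$. It shrinks as $i$ grows.
Since $\lambda(T_i)=l$, all other gaps of $T_i$ are contained in $T_i$. Hence every
event listed after $T_i$ lies in some $J^i_j$. In particular, each event of
$T_2\cup\cdots\cup T_N$ lies in a unique $J^1_j$. Give it the \emph{class}
$(j,\text{left})$ if it precedes $z_j$ on its lifeline, and $(j,\text{right})$
otherwise.

Let $v\in T_i$ and $v'\in T_{i'}$ have the same class, with $i\ge2$ and
$i'\ge i+2$. The segment $J^{i+1}_j$ contains $v'$ and $z_j$, but not $v$.
Therefore
\begin{equation}\label{eq:dir}
v\text{ precedes }v'\text{ in a left class, and }
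v'\text{ precedes }v\text{ in a right class.}
\end{equation}

\head{Reversing the right classes}
Call a message \emph{mixed} if one end has a left class and the other a right
class. Take two mixed messages, in $T_i$ and $T_{i'}$, whose sends have the same
class and whose receptions have the same class. They use the same channel. If
$|i-i'|\ge2$, then by (\ref{eq:dir}) one overtakes the other, which is impossible.
There are at most $2M$ classes, so at most $8M^2$ of the periods $T_i$ contain a
mixed message. Set these periods aside, together with $T_1$ and $R$.

The other communications form two sets: $X$, whose events have left classes, and
$X'$, whose events have right classes. No lifeline edge joins $X$ to $X'$. Indeed,
$z_j$ separates the two classes within $J^1_j$, and distinct gaps are not
adjacent.

List $X$ by concatenating good listings of the sets $X\cap T_i$ for increasing
$i$. List $X'$ by concatenating good listings of the sets $X'\cap T_i$ for
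decreasing $i$. Consider a cut inside, or at the end of, the part taken from
$T_i$. It is crossed by at most $c'$ edges within that part. Any other crossing
edge spans the beginning or the end of $T_i$ in the original listing. So both
widths are at most $c'+2w$.

Colour an event of $T_i$ by its old colour, its index $j$ and the parity of $i$.
Events of one participant with equal colours are listed in lifeline order. This
holds by induction if they lie in the same $T_i$, and by (\ref{eq:dir}) otherwise.
Thus $X$ and $X'$ are $(2Mc'+2w)$-good.

Finally, combine $X$, $X'$ and the at most $8M^2+2$ periods set aside by the union
rule. Each of these periods is joined to the rest by at most $2w$ lifeline edges.
This gives a constant $c_l\ge c_{l+1}$ depending only on $c_{l+1}$, $n$ and $w$.
\qed

\subsection{Proof of Lemma \ref{lem:return}}\label{app:return}

In this proof, events are also labelled by the transitions they execute. Let
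$\varphi_S$ be an MSO sentence saying that a labelled graph is the chart of an
execution of $S$ with these transitions. Let $\rho$ be its quantifier rank. Put
\[
h=k+2,\qquad K=n(h+1),\qquad L=h\,2^K+1.
\]

\head{The bound}
Consider labelled graphs with at most $3K$ constants naming vertices. There are
finitely many MSO theories of rank $\rho$ of such graphs, and one can compute a
finite list of sentences that includes a description of each. MSO satisfiability
over graphs of tree-width at most $k$ is decidable \cite{CE12}. So we can compute
a representative of each theory that has a model of tree-width at most $k$. Let
$\beta$ be the largest number of vertices of a representative.

\head{A long continuation}
Let $s$ be reachable. A dead channel stays dead. By first continuing the
execution, we may therefore assume that no further channel is dead in any
configuration reachable from $s$. Call the channels that are not dead \emph{open}.
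From every configuration reachable from $s$, every open channel can be read again.

Let $H_0$ be the chart of an execution ending in $s$. Extend the execution
repeatedly to obtain charts $H_1,\ldots,H_L$, such that every send pending on an
open channel in $H_{i-1}$ is received in $H_i$. Call $H_i\setminus H_{i-1}$
\emph{layer} $i$. Let $U$ be the set of sends pending on open channels in $H_L$.
It lies in layer $L$.

\head{A small cut}
Suppose that $H_L$ has $K$ disjoint paths from $H_0$ to $U$. Fix $0<i<L$. A path
that misses layer $i$ uses an edge between $H_{i-1}$ and the complement of $H_i$.
By construction this is not a message edge, and there are at most $n$ such
lifeline edges. So at least $nh$ of the paths meet layer $i$. The layer consists
of at most $n$ segments, so one of them meets $h$ paths. By the choice of $L$, the
same $h$ paths arise in this way for $h$ different layers. Lemma~\ref{lem:cross}
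gives tree-width at least $k+1$, a contradiction.

By Menger's theorem, some set $Z$ of fewer than $K$ events meets every path from
$H_0$ to $U$. Let $X$ be the union of $H_0$ and the components of $H_L\setminus Z$
that meet $H_0$. Then $X\cap U=\emptyset$. Every edge of $\partial X$ meets $Z$, so
$|\partial X|\le3K$.

\head{Replacement}
Let $Y$ be the complement of $X$ in $H_L$. Name the ends of the edges of
$\partial X$ by constants in $X$ and in $Y$. Replace $Y$ by the representative $Y'$
of its rank-$\rho$ theory, and restore the edges between corresponding constants.
Call the result $H'$. The rank-$\rho$ theory of a disjoint union is determined by
those of its parts, and adding edges between constants is a quantifier-free
operation \cite{CE12}. Hence $H'$ satisfies $\varphi_S$.

Every event of $X$ keeps its label, and the kinds and directions of its edges. No
edge enters $H_0$ from outside, so $H_0$ is a prefix of $H'$ with the same
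transitions. The configuration $s'$ at the end of $H'$ is therefore reachable from
$s$.

A send of $X$ that is pending in $H'$ was pending in $H_L$. It is not in $U$, so
its channel is dead in $s$, and hence in $s'$. All other pending sends lie in $Y'$,
which has at most $\beta$ events. Thus $s'$ is $\beta$-small. \qed

\end{document}
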